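\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand\vphi{{\boldsymbol{\varPhi}}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\eul{\mathrm{e}}
\newcommand\el{{[\ell]}}
\newcommand\elp{{[\ell+1]}}
\newcommand\elm{{[\ell-1]}}
\newcommand\spd{\textnormal{\texttt{SPdec}}}
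\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\suc}{success}

\begin{document}

\title{A short analysis of Survey Propagation Guided Decimation on random formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random $k$-SAT formula with $n$ variables and $m$ clauses. Survey Propagation Guided Decimation is a message passing algorithm that physicists designed to solve such formulas near the satisfiability threshold $m/n\sim2^k\ln2$. Hetterich [ICALP 2016] proved that its basic version, run with any number of iterations, has exponentially small success probability once $m/n\geq(1+\varepsilon_k)2^k\ln(k)/k$, where $\varepsilon_k\to0$. We give a short, self-contained proof of this theorem. A single application of Hoeffding's inequality to the signs of the literals replaces the linearisation of the Survey Propagation operator. The proof also removes the factor $\ln k$: the algorithm fails whenever $m/n\geq\rho_02^k/k$, for an absolute constant $\rho_0$.
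\end{abstract}

\maketitle

\section{Introduction}

Random $k$-SAT is a standard test of what efficient algorithms can do on average. Fix $k\geq3$ and a density $r>0$, and put $m=\lceil rn\rceil$. The random formula $\vphi$ consists of $m$ clauses of length $k$, whose $km$ literals are drawn independently and uniformly from the $2n$ literals over $x_1,\ldots,x_n$. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$ as $n\to\infty$.

For large $k$ the formula stays satisfiable w.h.p.\ up to $r=2^k\ln2-O(1)$~\cite{DSS}. A combinatorial algorithm finds solutions in polynomial time up to $r\sim2^k\ln(k)/k$~\cite{Fix}, and at about this density the solution set breaks into many distant clusters~\cite{Barriers}. \emph{Survey Propagation Guided Decimation}~\cite{BMZ,MPZ} was invented to cope with the clusters. It sets the variables one by one, following a message passing estimate of how often each variable is frozen to true or to false in a cluster. For small $k$ it does very well in experiments.

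Hetterich~\cite{Het} showed that for large $k$ the basic version \spd\ of the algorithm nevertheless fails from the clustering density onwards. His proof is long. The purpose of this paper is to give a short one, which also covers a wider range of densities. For a fixed formula $\varPhi$, write $\suc(\varPhi)$ for the probability, over the random choices of the algorithm, that $\spd(\varPhi)$ returns a satisfying assignment. The number $\omega=\omega(k,r,n)$ of message passing iterations per step is arbitrary.

\begin{theorem}\label{thm_main}
There is an absolute constant $\rho_0$ such that for all $k\geq3$ and $r\geq\rho_02^k/k$,
\[
\EE[\suc(\vphi)]\leq\exp(-\Omega(n)).
\]
In particular, $\suc(\vphi)\leq\exp(-\Omega(n))$ w.h.p.
\end{theorem}

The second assertion follows from the first by Markov's inequality. The main theorem of~\cite{Het} is the second assertion for $(1+\varepsilon_k)2^k\ln(k)/k\leq r\leq2^k\ln2$, with some sequence $\varepsilon_k\to0$. To obtain it, take $\varepsilon_k=\rho_0/\ln k$. Like~\cite{Het}, we treat only the basic algorithm, and not variants that backtrack or that assign the most biased variable first.

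The outline of our proof is due to Coja-Oghlan~\cite{BP}, who proved that Belief Propagation Guided Decimation fails for $r\geq\rho_02^k/k$. It is also the outline of~\cite{Het}. One randomises the order of the variables and compares the algorithm with fair coin flips. One then shows, by induction over the iterations, that most marginals of a quasirandom decimated formula are nearly unbiased. The form of our parameter $\delta$ comes from these two papers, as does the use of expansion to keep strong messages from spreading.

What is new is the induction step. In~\cite{Het} the update is linearised around a typical message, which changes with every iteration and must itself be tracked. The linear part is bounded in the cut norm, and the remaining terms require four families of exceptional sets, with sizes on two scales. Controlling the deviations from the typical message is also what costs the factor $\ln k$. We never determine the size of a typical message. We show only that the positive and the negative occurrences of a variable cancel each other. After a truncation, this cancellation holds for the nonlinear update itself, simultaneously for all vectors of marginals. One exceptional set then suffices. The tools are standard: a union bound over a net, a truncated second moment of a likelihood ratio, and the approximation of messages by marginals that is familiar from message passing on dense graphs.

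Other lower bounds for Survey Propagation restrict the number of iterations. Gamarnik and Sudan~\cite{GS} treat a bounded number on random NAE-$k$-SAT. Bresler and Huang~\cite{BH} rule out low degree polynomial algorithms for random $k$-SAT above roughly $4.911\cdot2^k\ln(k)/k$. This large class includes Survey Propagation Guided Decimation with a bounded or slowly growing number of iterations. For background on message passing see~\cite{MM}.

\section{The \spd\ algorithm}\label{sec_alg}

Let $F$ be a formula whose clauses have lengths between $1$ and $k$. An \emph{edge} $e$ is an occurrence of a literal in a clause, that is, an edge of the factor graph. It has a clause $b_e$, a literal $z_e$, a variable $x_e$ and a sign, $\sign(e)=1$ if $z_e=x_e$ and $\sign(e)=-1$ if $z_e=\neg x_e$. We identify a clause $b$ with its set of edges, so that $|b|$ is its length. A variable that is repeated within a clause gives several edges. Remark~\ref{rem_repeat} shows that this convention does not matter.

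For $p,p'\in[0,1]$ let
\[
\psi(p,p')=\frac{p(1-p')}{p+p'-pp'},\qquad\text{with }\psi(0,0)=\frac12.
\]
Survey Propagation passes two numbers along each edge $e$. The message $\mu_e$ estimates the probability that the other clauses force $z_e$ to be false. The \emph{warning} $\eta_e$ estimates the probability that $b_e$ needs $z_e$ to be true. Starting from $\mu_e^{[0]}=1/2$, we set for $\ell\geq0$
\begin{align}
\eta_e^\el&=\prod_{f\in b_e\setminus\{e\}}\mu_f^\el,\label{eq_eta}\\
\pi^\el(z)&=\prod_{f:\,z_f=z}\bigl(1-\eta_f^\el\bigr),\qquad
\pi_e^\el=\prod_{f\neq e:\,z_f=z_e}\bigl(1-\eta_f^\el\bigr),\label{eq_pi}\\
\mu_e^\elp&=\psi\bigl(\pi_e^\el,\pi^\el(\neg z_e)\bigr).\label{eq_mu}
\end{align}
The \emph{marginal} of a literal $z$ is computed in the same way, with no edge left out:
\begin{equation}\label{eq_u}
u^{[0]}(z)=\frac12,\qquad u^\elp(z)=\psi\bigl(\pi^\el(z),\pi^\el(\neg z)\bigr).
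\end{equation}
Thus $u(\neg x)$, $u(x)$ and $1-u(x)-u(\neg x)$ estimate the probabilities that $x$ is frozen to true, frozen to false, and free. The \emph{bias} of $x$ is
\[
\beta_x^\el=\beta_x^\el(F)=u^\elp(\neg x)-u^\elp(x)\in[-1,1].
\]

\begin{algorithm}[$\spd(\varPhi)$]
Start with $F_0=\varPhi$. For $t=0,\ldots,n-1$ do the following with $x=x_{t+1}$.
\begin{enumerate}
\item[1.] Compute $\beta=\beta_x^{[\omega]}(F_t)$.
\item[2.] Set $\sigma(x)=1$ (true) with probability $(1+\beta)/2$, and $\sigma(x)=-1$ (false) otherwise.
\item[3.] Form $F_{t+1}$ by deleting the satisfied clauses, the false literals and any empty clauses.
\end{enumerate}
Output $\sigma$.
\end{algorithm}

This is the algorithm of~\cite{Het}. In the notation used there, if $e$ joins $x$ to the clause $a$, then $\mu_e=\mu_{x\to a}(-\sign(x,a))$ and $\eta_e=1-\mu_{a\to x}(0)$. Moreover, $(1+\beta)/2=\mu_x^{[\omega]}(F_t,1)+\frac12\mu_x^{[\omega]}(F_t,0)$.\footnote{One display in~\cite{Het} also equates this probability with $\mu_x(1)/(\mu_x(1)+\mu_x(-1))$. The two expressions differ in general. We use the one on which the description of the algorithm and the proof in~\cite{Het} are based.}

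\section{Proof of Theorem~\ref{thm_main}}

Put $R=m/2^k$, so that $R\geq\rho_0n/k$. A uniformly random assignment satisfies $\vphi$ with probability $(1-2^{-k})^m\leq\eul^{-R}$. We will show that, except in its last $R/4$ steps, \spd\ is too close to flipping fair coins to make up for this. This section states the steps of the argument, and Appendix~\ref{app} proves them.

For $0\leq t\leq n$ define
\begin{equation}\label{eq_par}
N_t=n-t,\qquad L_t=\frac{kN_t}{100n},\qquad\delta_t=\exp(-L_t/25),\qquad S_t=\delta_tN_t.
\end{equation}
We drop the index when $t$ is fixed. Call $t$ \emph{early} if $N_t\geq R/4$. For early $t$,
\begin{equation}\label{eq_early}
L\geq\rho_0/400,\qquad\delta\geq0.96^L,\qquad S\geq\exp(-k/2500)R/4=\Omega(n).
\end{equation}
\emph{Throughout, $\rho_0$ is a sufficiently large absolute constant and $n$ is sufficiently large in terms of $k$ and $r$.} So at early times we may use any inequality in $L$ alone that holds for all large $L$.

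\subsection{Bounding the likelihood ratio}

A formula on $N_t$ variables is \emph{$t$-balanced} if
\[
\sum_x\bigl|\beta_x^\el\bigr|\leq3S_t\qquad\text{for all }\ell\geq0.
\]
Let $\vphi^t$ be the formula on $x_{t+1},\ldots,x_n$ that results from setting $x_1,\ldots,x_t$ to true in $\vphi$ and simplifying as in Step~3. The main estimate is the following.

\begin{proposition}\label{prop_bal}
For every early $t$, the probability that $\vphi^t$ is not $t$-balanced is at most $\exp(-S_t/3)$.
\end{proposition}

To pass from $\vphi^t$ to the formulas that the algorithm meets, we compare two processes. Both start from $F_0=\vphi$, and in each step both pick a uniformly random unassigned variable, give it a value and simplify. Under the law $\PP$ the value is chosen as in \spd. Under the law $\QQ$ it is chosen by a fair coin. Let $\cF_t$ be the $\sigma$-algebra generated by $\vphi$ and the first $t$ steps.

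Let $\cU_t\in\cF_t$ be the event that $t$ is early and $F_t$ is not $t$-balanced. Let $\cG_t$ be the event that none of $\cU_0,\ldots,\cU_{t-1}$ occurs. Put $a_t=3\delta_t$ if $t$ is early and $a_t=1$ otherwise.

\begin{lemma}\label{lem_change}
For $0\leq t\leq n$ and $\cE\in\cF_t$ we have $\PP[\cE\cap\cG_t]^2\leq\QQ[\cE]\exp\bigl(\sum_{i<t}a_i\bigr)$.
\end{lemma}

In Section~\ref{sec_main} we prove the lemma and deduce Theorem~\ref{thm_main} from it and Proposition~\ref{prop_bal}.

\subsection{Tracing the messages}

Fix an early $t$, and let $F$ be a formula on $N$ variables with clause lengths between $1$ and $k$. A clause is \emph{short} if its length is less than $L$, and \emph{long} otherwise. An edge is long if its clause is. Let $M_s$ be the number of clauses of length $s$. For a set $\cA$ of clauses let $\|\cA\|=\sum_{b\in\cA}|b|$ be its total length.

\subsubsection{The quasirandomness conditions}

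For any map $u$ from the $2N$ literals to $[0,1]$, define
\[
g_e(u)=\min\Bigl\{0.6^{|b_e|},\ \prod_{f\in b_e\setminus\{e\}}u(z_f)\Bigr\}.
\]
This is the warning~\eqref{eq_eta}, computed from marginals and then truncated. The base $0.6$ lies between $1/2$ and $1/\sqrt2$. It is large enough that nearly unbiased messages are not truncated, and small enough that the squares of the truncated warnings have a small sum.

\begin{definition}
The formula $F$ is \emph{$t$-quasirandom} if it satisfies the following three conditions.
\begin{itemize}
\item[\textbf{Q1}] The short clauses have total length at most $S$, and $M_s\leq2.5^sN$ for all $s\geq L$.
\item[\textbf{Q2}] Every set $\cA$ of clauses with $\|\cA\|\leq4S$ contains at least $\|\cA\|-S/100$ distinct variables.
\item[\textbf{Q3}] For every $u\in[0,1]^{2N}$,
\[
\sum_x\Bigl|\sum_{e\text{ long}:\,x_e=x}\sign(e)g_e(u)\Bigr|\leq\frac S{2000}.
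\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_quasi}
The probability that $\vphi^t$ is not $t$-quasirandom is at most $\exp(-S/3)$.
\end{proposition}

\begin{theorem}\label{thm_det}
Every $t$-quasirandom formula is $t$-balanced.
\end{theorem}

These two statements give Proposition~\ref{prop_bal}.

\subsubsection{The induction}

Call a clause $b$ \emph{hot} in iteration $\ell$ if it is short, or if $\eta_e^\el>0.6^{|b|}$ for some $e\in b$. Let $H\el$ be the set of these clauses, and let $H[-1]=\emptyset$. The net effect of the other clauses on a variable $x$ is measured by
\[
h_x^\el=\sum_{e:\,x_e=x}\sign(e)\varphi_e^\el,\qquad\text{where}\quad
\varphi_e^\el=\begin{cases}-\ln\bigl(1-\eta_e^\el\bigr)&\text{if }b_e\notin H\el,\\0&\text{if }b_e\in H\el.\end{cases}
\]
Theorem~\ref{thm_det} follows by applying the next two propositions alternately. In both, $F$ is $t$-quasirandom and $\ell\geq0$.

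\begin{proposition}\label{prop_field}
If $\|H\elm\|\leq2S$ and $\|H\el\|\leq2S$, then $\sum_x|h_x^\el|\leq S/1000$.
\end{proposition}

\begin{proposition}\label{prop_hot}
If $\|H\el\|\leq2S$ and $\sum_x|h_x^\el|\leq S/1000$, then $\|H\elp\|\leq2S$.
\end{proposition}

The first holds because a clause that is not hot receives messages close to the marginals, so that \textbf{Q3} applies. The second holds because $\mu_e^\elp$ ignores the warning $\eta_e^\el$. A long clause can therefore be hot only if many of its variables have a large $|h_x|$ or lie in \emph{another} hot clause, and \textbf{Q2} makes this rare.

\appendix

\section{Details of the proof}\label{app}

\subsection{Preliminaries}

We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $\xi_i$ are independent uniform signs and $c_i$ are real numbers with $\sum_ic_i^2\leq V$, then for $y>0$
\begin{equation}\label{eq_hoeffding}
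\Pr\Bigl[\sum_ic_i\xi_i>y\Bigr]\leq\exp\Bigl(-\frac{y^2}{2V}\Bigr).
\end{equation}
We also use that $y\leq-\ln(1-y)\leq y+y^2$ for $0\leq y\leq1/2$. In particular, every edge satisfies
\begin{equation}\label{eq_phi}
0\leq\varphi_e^\el\leq2\cdot0.6^L.
\end{equation}

\begin{lemma}\label{lem_psi}
Let $p,p'\in[0,1]$ and $0<\lambda\leq1$.
\begin{enumerate}
\item[(i)] $\lambda\psi(p,p')\leq\psi(\lambda p,p')\leq\psi(p,p')$.
\item[(ii)] If $p,p'>0$, then $\psi(p,p')\leq p/(p+p')$.
\item[(iii)] If $p,p'>0$, then $|\psi(p,p')-\psi(p',p)|\leq|\ln p-\ln p'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=0$, (i) is trivial. For $p>0$ we have $\psi(p,p')=A/(A+p')$ with $A=p(1-p')\leq p$, which gives (i) and (ii). The left side of (iii) equals
\[
\frac{|p-p'|}{p+p'-pp'}\leq\frac{|p-p'|}{\max\{p,p'\}}\leq|\ln p-\ln p'|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main} from Proposition~\ref{prop_bal}}\label{sec_main}

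\begin{proof}[Proof of Lemma~\ref{lem_change}]
Let $Z_t$ be the density of $\PP$ with respect to $\QQ$ on $\cF_t$. Then $Z_0=1$. If the next step assigns the variable $x$, then
\[
Z_{t+1}=Z_t\bigl(1+\sigma(x)\beta_x^{[\omega]}(F_t)\bigr).
\]
Under $\QQ$ the pair $(x,\sigma(x))$ is uniform given $\cF_t$. Since $|\beta_x|\leq1$, outside $\cU_t$ we have
\[
\EE_\QQ\bigl[Z_{t+1}^2\mid\cF_t\bigr]=Z_t^2\Bigl(1+\frac1{N_t}\sum_x\beta_x^{[\omega]}(F_t)^2\Bigr)\leq Z_t^2\exp(a_t).
\]
As $\cG_{t+1}=\cG_t\setminus\cU_t$ belongs to $\cF_t$, induction gives $\EE_\QQ[Z_t^2\one_{\cG_t}]\leq\exp(\sum_{i<t}a_i)$. Now apply the Cauchy--Schwarz inequality to $\PP[\cE\cap\cG_t]=\EE_\QQ[\one_\cE\cdot Z_t\one_{\cG_t}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\cS$ be the event that the final assignment satisfies $\vphi$. The law of $\vphi$ and the equations \eqref{eq_eta}--\eqref{eq_u} are invariant under renaming variables. Hence every order of the variables gives the same expected success probability, and
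\begin{equation}\label{eq_split}
\EE[\suc(\vphi)]=\PP[\cS]\leq\PP[\cS\cap\cG_n]+\sum_{t\text{ early}}\PP[\cU_t\cap\cG_t].
\end{equation}
The $\delta_i$ form a geometric sequence, so for $0\leq t\leq n$
\begin{equation}\label{eq_geom}
\sum_{i<t}3\delta_i\leq3\delta_t\sum_{j\geq1}\exp\Bigl(-\frac{jk}{2500n}\Bigr)\leq\frac{7500\,\delta_tn}k.
\end{equation}

Let $t$ be early. Then so is every $i<t$, and \eqref{eq_geom} gives $\sum_{i<t}a_i\leq75S_t/L_t\leq S_t/6$. Under $\QQ$ the partial assignment is independent of $\vphi$, so $F_t$ is distributed as $\vphi^t$ up to the names of the variables. Proposition~\ref{prop_bal} yields $\QQ[\cU_t]\leq\exp(-S_t/3)$, and Lemma~\ref{lem_change} yields
\[
\PP[\cU_t\cap\cG_t]\leq\exp(-S_t/12).
\]

Next, at most $R/4$ of the times $i<n$ are not early. By \eqref{eq_geom} with $t=n$, we get $\sum_{i<n}a_i\leq7500n/k+R/4\leq R/2$. Since $\QQ[\cS]\leq\eul^{-R}$, Lemma~\ref{lem_change} yields
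\[
\PP[\cS\cap\cG_n]\leq\exp(-R/4).
\]
By \eqref{eq_early}, the right side of \eqref{eq_split} is therefore $\exp(-\Omega(n))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_field}}

Let $u=u^\el$. We compare $\varphi_e^\el$ with $g_e(u)$ on the long edges. On all other edges $\varphi_e^\el=0$.

Let $b\notin H\elm\cup H\el$ be a clause of length $s$. Every $f\in b$ satisfies
\[
(1-0.6^s)\mu_f^\el\leq u(z_f)\leq\mu_f^\el.
\]
For $\ell=0$ this is clear. For $\ell\geq1$ it follows from Lemma~\ref{lem_psi}(i), because $\pi^\elm(z_f)=(1-\eta_f^\elm)\pi_f^\elm$ and $\eta_f^\elm\leq0.6^s$. Given $e\in b$, we multiply over $f\in b\setminus\{e\}$ and obtain
\[
\bigl(1-(s-1)0.6^s\bigr)\eta_e^\el\leq\prod_{f\in b\setminus\{e\}}u(z_f)\leq\eta_e^\el\leq0.6^s.
\]
Thus $g_e(u)$ equals this product, and $|\eta_e^\el-g_e(u)|\leq(s-1)0.36^s$. Also $|\varphi_e^\el-\eta_e^\el|\leq(\eta_e^\el)^2\leq0.36^s$. Hence
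\[
|\varphi_e^\el-g_e(u)|\leq s\,0.36^s.
\]
By \textbf{Q1} there are at most $s\,2.5^sN$ such edges for each $s\geq L$.

The remaining long edges lie in clauses of $H\elm\cup H\el$, so there are at most $4S$ of them. For these, both $\varphi_e^\el$ and $g_e(u)$ lie in $[0,2\cdot0.6^L]$. Together with \textbf{Q3} this gives
\[
\sum_x|h_x^\el|\leq\frac S{2000}+N\sum_{s\geq L}s^2\,0.9^s+8\cdot0.6^LS\leq\frac S{1000},
\]
because $S\geq0.96^LN$ and $L$ is large.\qed

\subsection{Proof of Proposition~\ref{prop_hot}}\label{sec_hot}

Call an edge $e$ \emph{heavy} if $\mu_e^\elp>0.55$. A long clause $b\in H\elp$ has more than $|b|/10$ heavy edges. Otherwise each of its warnings would be at most $0.55^{0.9|b|-1}$, which is less than $0.6^{|b|}$ because $0.55^{0.9}<0.59$ and $|b|\geq L$ is large.

Suppose that $\|H\elp\|>2S$. By \textbf{Q1} the long clauses in $H\elp$ have total length more than $S$. Since $k\leq S$, we can choose a set $\cB$ of them with $S<\|\cB\|\leq2S$. Then $\cB$ has more than $S/10$ heavy edges.

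Let $\cA=\cB\cup H\el$, so that $\|\cA\|\leq4S$. Call an edge of $\cA$ \emph{shared} if its variable lies on another edge of $\cA$. A variable that lies on $d\geq2$ edges of $\cA$ contributes $d-1\geq d/2$ to the difference between $\|\cA\|$ and the number of distinct variables in $\cA$. By \textbf{Q2}, at most $S/50$ edges are shared. Further, at most $S/100$ variables have $|h_x^\el|>0.1$, and each of them lies on at most one unshared edge of $\cA$.

Hence all but $3S/100$ of the edges $e$ of $\cB$ are unshared and have $|h_{x_e}^\el|\leq0.1$. For such an edge, no other edge at $x_e$ lies in a clause of $H\el$. So $\pi_e^\el$ and $\pi^\el(\neg z_e)$ are positive, and by \eqref{eq_phi}
\[
\ln\pi_e^\el-\ln\pi^\el(\neg z_e)=\varphi_e^\el-\sign(e)h_{x_e}^\el\leq0.2.
\]
Lemma~\ref{lem_psi}(ii) now gives $\mu_e^\elp\leq1/(1+\eul^{-0.2})<0.55$. Thus $\cB$ has at most $3S/100$ heavy edges, a contradiction.\qed

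\subsection{Completing the proof of Theorem~\ref{thm_det}}

In iteration $0$ a clause of length $s$ sends the warnings $2^{1-s}$, and $2^{1-s}\leq0.6^s$ for $s\geq4$. So $H[0]$ consists of the short clauses, and $\|H[0]\|\leq S$ by \textbf{Q1}. By induction, Propositions~\ref{prop_field} and~\ref{prop_hot} give
\[
\|H\el\|\leq2S\quad\text{and}\quad\sum_x|h_x^\el|\leq S/1000\qquad\text{for all }\ell\geq0.
\]
At most $2S$ variables occur in $H\el$, and they have $|\beta_x^\el|\leq1$. Every other variable satisfies $\ln\pi^\el(\neg x)-\ln\pi^\el(x)=h_x^\el$, so $|\beta_x^\el|\leq|h_x^\el|$ by Lemma~\ref{lem_psi}(iii). Hence $\sum_x|\beta_x^\el|\leq3S$.\qed

\subsection{Proof of Proposition~\ref{prop_quasi}}

Let $\theta=N/n$, so that $\theta k=100L$. When $x_1,\ldots,x_t$ are set to true, each of the $km$ literals of $\vphi$ independently becomes true, becomes false or stays unassigned, with probabilities $(1-\theta)/2$, $(1-\theta)/2$ and $\theta$. We first reveal this \emph{pattern}. It determines which clauses survive in $\vphi^t$ and their lengths, and hence whether \textbf{Q1} holds. Given the pattern, the variables and signs on the edges of $\vphi^t$ are independent and uniform.

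\subsubsection{Establishing Q1}

For $s\geq1$ we have $\EE M_s=m\binom ks\theta^s\bigl(\frac{1-\theta}2\bigr)^{k-s}$. Since $R\leq4N$,
\begin{equation}\label{eq_profile}
\sum_{s\geq1}0.4^s\,\EE M_s\leq m\Bigl(\frac{1-\theta}2+0.4\,\theta\Bigr)^k=R\Bigl(1-\frac\theta5\Bigr)^k\leq4\eul^{-20L}N.
\end{equation}
The $m$ clauses are independent. So for any weights $w_s\geq0$, the sum $X=\sum_sw_sM_s$ satisfies
\[
\ln\EE\,\eul^X\leq\sum_s(\eul^{w_s}-1)\,\EE M_s.
\]
If $X$ is the total length of the short clauses, then by \eqref{eq_profile} the right side is at most $(2.5\eul)^L\cdot4\eul^{-20L}N\leq S/2$. Markov's inequality gives $\Pr[X>S]\leq\eul^{-S/2}$. If $X=M_s$, then the right side is at most $2.5^s\cdot8\eul^{-20L}N\leq2.5^sN/2$, and so $\Pr[M_s>2.5^sN]\leq\eul^{-N}$. In total, \textbf{Q1} fails with probability at most $\eul^{-S/2}+k\eul^{-N}$.

From now on we condition on a pattern for which \textbf{Q1} holds.

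\subsubsection{Establishing Q2}

By \textbf{Q1}, $\sum_b3^{-|b|}\leq S/3+N\sum_{s\geq L}(5/6)^s\leq S$. Hence the number of sets $\cA$ with $\|\cA\|\leq4S$ is at most
\[
3^{4S}\sum_{\cA}3^{-\|\cA\|}=3^{4S}\prod_b\bigl(1+3^{-|b|}\bigr)\leq3^{4S}\eul^S\leq\eul^{6S}.
\]
Fix such a set and reveal the variables on its edges one at a time. Whatever has been revealed, the next variable repeats an earlier one with probability at most $4S/N=4\delta$. By a union bound over the positions of the repeats, there are more than $S/100$ repeats with probability at most $2^{4S}(4\delta)^{S/100}$. This is at most $\eul^{-7S}$ because $L$ is large. So \textbf{Q2} fails with probability at most $\eul^{-S}$.

\subsubsection{Establishing Q3}

For $L\leq s\leq k$ and $1\leq i\leq s$, let $E_{s,i}$ consist of the $i$th edge of each clause of length $s$. These sets partition the long edges. Put
\[
D_{s,i}(u)=\sum_x\Bigl|\sum_{e\in E_{s,i}:\,x_e=x}\sign(e)g_e(u)\Bigr|
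=\max_{v\in\{-1,1\}^N}\sum_{e\in E_{s,i}}\sign(e)\,v(x_e)g_e(u).
\]
Fix $u$ and $v$, and reveal everything except the signs of the edges in $E_{s,i}$. This determines the coefficients $v(x_e)g_e(u)$, since $g_e(u)$ involves only the other edges of $b_e$. Their squares sum to at most $0.36^sM_s\leq0.9^sN$. By \eqref{eq_hoeffding},
\[
\Pr\Bigl[\sum_{e\in E_{s,i}}\sign(e)\,v(x_e)g_e(u)>3s\,0.95^sN\Bigr]\leq\eul^{-4sN}.
\]
There are $2^N(3^s+1)^{2N}\leq\eul^{3sN}$ pairs $(u,v)$ in which all entries of $u$ are multiples of $3^{-s}$. So with probability at least $1-\eul^{-N}$ we have $D_{s,i}(u)\leq3s\,0.95^sN$ for all $u$ in this grid.

Rounding an arbitrary $u\in[0,1]^{2N}$ to the grid changes each $g_e(u)$ by at most $s3^{-s}$. It therefore changes $D_{s,i}(u)$ by at most $s3^{-s}M_s\leq s\,0.95^sN$. Hence, with probability at least $1-k^2\eul^{-N}$, every $u$ satisfies
\[
\sum_{s,i}D_{s,i}(u)\leq N\sum_{s\geq L}4s^2\,0.95^s\leq\frac S{2000},
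\]
again because $S\geq0.96^LN$ and $L$ is large. This implies \textbf{Q3} by the triangle inequality.

Altogether, $\vphi^t$ fails to be $t$-quasirandom with probability at most
\[
\eul^{-S/2}+\eul^{-S}+(k+k^2)\eul^{-N}\leq\eul^{-S/3},
\]
since $N\geq S=\Omega(n)$. This proves Proposition~\ref{prop_quasi} and completes the proof of Theorem~\ref{thm_main}.\qed

\subsection{Two remarks}

\begin{remark}[Repeated variables]\label{rem_repeat}
One might prefer to merge repeated literals or to discard tautologies. The theorem remains true even if the clauses with a repeated variable send arbitrary warnings in $[0,1]$. This covers such conventions, since deleting an edge amounts to sending the warning $0$ along it.

Indeed, the number of these clauses in $\vphi$ is binomial with bounded mean. So their total length is at most $S/2$, except with probability $\exp(-\Omega(n\ln n))$. Add this to the definition of quasirandomness, and declare these clauses hot in every iteration. Then $\|H[0]\|\leq2S$ still holds. The only other change is in Section~\ref{sec_hot}, where we choose $\cB$ among the long clauses without a repeated variable, with $S/2<\|\cB\|\leq2S$. The contradiction remains because $S/20>3S/100$.
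\end{remark}

\begin{remark}[Belief Propagation]
The proof uses only that $\psi$ takes values in $[0,1]$ and satisfies Lemma~\ref{lem_psi}. Both facts also hold for $\psi(p,p')=p/(p+p')$ with $\psi(0,0)=1/2$, which turns \spd\ into Belief Propagation Guided Decimation. The model of~\cite{BP} is ours conditioned on having no repeated clause and no variable repeated within a clause, an event whose probability is bounded away from zero. So the argument also reproves the main theorem of~\cite{BP}.
\end{remark}

\end{document}
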